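# Permutation tests of conditional independence are doubly robust in finite samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The permutation test of independence between two vectors is valid as soon as one of them is exchangeable. We prove a quantitative version that allows any statistic of the pairs and any dependence within each vector: the excess Type I error is controlled by the *product* of the two departures from exchangeability. Applied to quantile residuals, this gives a test of conditional independence whose calibration error is at most an absolute constant times $\sqrt n\,e_Xe_Y$, where $e_X$ and $e_Y$ are Hellinger errors of the two fitted conditional laws. The bound holds at every sample size. It needs no moment condition and no lower bound on the effective sample size. Both models may be fitted on the tested data by drawing once from a posterior, with no stability assumption. We also bound the relative error at small levels, and show that the test asymptotically attains the power of an oracle conditional test for both common and rare exposures. No test with comparable power has a calibration error of smaller order. In contrast, studentized permutation of mean residuals typically has error of order $m^{-1/2}$ with $m$ exposed units, even when the regressions are known.

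## 1 Introduction

### 1.1 Calibration when few observations are informative

A large data set can carry very little information about a particular association.

**Example 1 (Rare perturbations).** A single-cell CRISPR screen may profile tens of thousands of cells, of which a few dozen receive a given perturbation. The law of a gene's expression given technical covariates can be learned from all the cells. The null distribution of a score statistic, however, is determined by the few perturbed cells and can be far from normal.

Let $\boldsymbol X$ be the exposure, $\boldsymbol Y$ the outcome and $\boldsymbol Z$ the covariates. We test the conditional independence (CI) null $H_0^{\rm CI}:\boldsymbol X\perp\!\!\!\perp\boldsymbol Y\mid\boldsymbol Z$. Some knowledge of the conditional laws is indispensable (Shah and Peters, 2020), and doubly robust tests ask only that a product of two estimation errors be small. Their justification usually passes through a central limit theorem, which is unreliable in Example 1.

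Ai and Niu (2026) calibrate studentized scores by marginal permutation. Their tests are valid in finite samples under marginal independence (MI), $\boldsymbol X\perp\!\!\!\perp(\boldsymbol Y,\boldsymbol Z)$, and asymptotically valid under CI. They observe good calibration on sparse data and leave open when, and by how much, permutation helps. Behind that problem is a more basic question:

> *Can a test be doubly robust in finite samples, at every effective sample size, without giving up power?*

We show that it can.

### 1.2 Contributions of this work

- **A double robustness inequality for permutation tests.** Theorem 1 bounds the error of every stratified permutation test of independence by products of Hellinger distances, each measuring the effect of one swap. The coordinates of each vector may be arbitrarily dependent. Theorem 2 is a multiplicative version for small levels.

- **A finite-sample doubly robust CI test without sample splitting.** Theorem 3 bounds the error of permuting quantile residuals by a constant times $\sqrt n\,e_Xe_Y$. The models may be arbitrary learners trained on other data, or posterior draws computed from the tested data. For rare exposures, the test can be run as a marginal permutation test and so remains valid under MI.

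- **Optimality.** Theorem 4 shows that the test matches the most powerful conditional test that knows the outcome law, even if the expected number of exposed units stays bounded. Proposition 3 shows that the order $\sqrt n\,e_Xe_Y$ cannot be improved.

For comparison, Proposition 2 finds the leading error of the test of Ai and Niu (2026) for rare exposures, and identifies when it improves on normal calibration.

### 1.3 Related work

**Local permutation.** The closest results concern permuting the raw data within bins of $\boldsymbol Z$. Kim et al. (2022) obtain Hellinger bounds on the $\sqrt n$ scale for i.i.d. observations in prespecified bins. Chen, Hore and Barber (2026) allow bins chosen from the covariates. They show that one transposition costs a product of two distances, and they chain transpositions with the triangle inequality. Their main bound for general statistics is of order $n$ times a product of total variation distances. They also give Hellinger variants, and a sharper bound for statistics that add over many bins. The product effect of one transposition is thus due to them. We replace chaining by the spectral gap of random transpositions, and we drop independence of the coordinates, which in-sample fitting destroys.

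**Doubly robust CI tests.** The generalized covariance measure (GCM) of Shah and Peters (2020) and the distilled conditional randomization test (Niu et al., 2024) are doubly robust asymptotically, for product statistics. Conditional randomization and permutation tests allow any statistic, but their general error bound is of order $\sqrt n\,e_X$ (Berrett et al., 2020). The bound of Li and Liu (2023) has a product term and a further first-order term. Bortolato and Roma (2026) construct doubly robust e-values from quantile residuals, using sample splitting.

**Residuals and posterior draws.** Randomized quantile residuals are due to Dunn and Smyth (1996). Conditional quantile transforms also underlie the partial copula tests of Bergsma (2011) and Petersen and Hansen (2021). Pivots evaluated at a posterior draw appear in Bayesian model checking (Johnson, 2007). Conditioning on a randomized fit to obtain frequentist validity is the idea of Barber and Janson (2022).

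### 1.4 Organization and notation

Section 2 gives the general inequalities, Section 3 the CI test, and Section 4 its power and optimality. All proofs are in the supplementary materials.

**Notation.** All spaces are standard Borel, and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The indices $1,\dots,n$ are partitioned into $K$ strata $s$ of sizes $n_s$, and $s(i)$ is the stratum of $i$. Let $\mathcal G$ be the group of permutations preserving every stratum, and let $\Pi$ be an independent uniform element of $\mathcal G$. Marginal permutation is the case $K=1$. We write $v^\pi=(v_{\pi(i)})_i$, and $v^{ij}$ for $v$ with coordinates $i,j$ swapped. Finally,
$$\sum\nolimits^{*}c_{ij}=\sum_s\frac1{n_s}\sum_{i<j,\ i,j\in s}c_{ij}.$$

## 2 Double robustness of the permutation test

A *permutation test of level $\alpha$* is a measurable function $\varphi(v,u)\in[0,1]$ of two vectors of length $n$ such that
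$$\varphi(v^\pi,u^\pi)=\varphi(v,u)\quad(\pi\in\mathcal G),\qquad \mathbb E_\Pi\,\varphi(v^\Pi,u)\le\alpha.$$
It is *exact* if the second relation is always an equality. Here $\varphi$ is the rejection probability given the data, so Monte Carlo implementations are included. Calibrating any statistic of the unordered pairs in each stratum gives such a test, and random tie-breaking makes it exact.

### 2.1 Additive error

For a random vector $V$, let $h_{ij}(V)$ be the Hellinger distance between the laws of $V$ and $V^{ij}$.

**Theorem 1 (Double robustness inequality).** *Let $V$ and $U$ be independent random vectors, and put*
$$\Delta^2=\frac12\sum\nolimits^{*}h_{ij}^2(V)\,h_{ij}^2(U).$$
*Every permutation test of level $\alpha$ satisfies $\mathbb E\varphi(V,U)\le(\sqrt\alpha+\Delta)^2$. If the test is exact, then*
$$|\mathbb E\varphi(V,U)-\alpha|\le2\sqrt\alpha\,\Delta+\Delta^2.$$

The proof is in Appendix A.1.

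**Remark 1 (Scale of the bound).** If all swap distances are at most $\epsilon$, then $\Delta\le\sqrt n\,\epsilon^2/2$. Hence $\epsilon=o(n^{-1/4})$ suffices for asymptotic validity. At that scale, each vector can be nearly singular with respect to every exchangeable law.

### 2.2 Relative error at small levels

Large screens use very small levels, where an additive bound is too coarse. Let $p_V$ and $p_U$ be densities with respect to $\mathcal G$-invariant measures, such as the laws of $V^\Pi$ and $U^\Pi$. Define
$$a_{ij}=\frac{p_V(V)-p_V(V^{ij})}{p_V(V)+p_V(V^{ij})},\qquad b_{ij}=\frac{p_U(U)-p_U(U^{ij})}{p_U(U)+p_U(U^{ij})},\qquad \Gamma=\sum\nolimits^{*}\log^2\frac{1+a_{ij}b_{ij}}{1-a_{ij}b_{ij}}.$$

**Theorem 2 (Multiplicative inequality).** *In the setting of Theorem 1, for every $q\ge1$,*
$$\mathbb E\varphi(V,U)\le\alpha^{1-1/q}\big(\mathbb E\,e^{4q^2\Gamma}\big)^{1/q}.$$
*In particular, if $\Gamma\le\delta^2$ almost surely, then $\mathbb E\varphi(V,U)\le\alpha\exp\{4\delta\sqrt{\log(1/\alpha)}\}$.*

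The proof is in Appendix A.2.

## 3 Conditional independence tests from quantile residuals

We observe i.i.d. triples $(X_i,Y_i,Z_i)$ with real $X_i$ and $Y_i$. Except in Section 3.3, all probabilities are conditional on $Z=(Z_i)_i$ and on any independent training data. Strata, models, priors and statistics may depend on these. Under $H_0^{\rm CI}$, all coordinates of $X$ and $Y$ are then independent, with laws $P_{X,i}$ and $P_{Y,i}$.

A working model for $X$ is a family of laws $Q_{\theta,i}$ with distribution functions $F_{\theta,i}$. The parameter may be infinite-dimensional, and the model may be wrong. There is a second working model for $Y$.

> **Algorithm 1: Quantile residual permutation test**
>
> 1. Compute a fit $\theta_X$ from $X$ and a fit $\theta_Y$ from $Y$, using independent randomness.
> 2. Draw each $V_i$ independently and uniformly from $[F_{\theta_X,i}(X_i-),F_{\theta_X,i}(X_i)]$. Obtain $U_i$ from $Y_i$ in the same way.
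> 3. Apply any permutation test of level $\alpha$ to $(V,U)$. The test may depend on $(\theta_X,\theta_Y)$.

Neither model is refitted after permutation. The only property of step 2 that we use is that $V_i$ has a fixed *reference law*, here uniform, when $X_i\sim Q_{\theta,i}$. The reference law may depend on the stratum. We may therefore also use the *raw exposure* $V=X$. This corresponds to the fixed model $Q_i=\lambda_{s(i)}$, where the laws $\lambda_s$ are arbitrary and enter only the analysis.

### 3.1 Validity under the CI null

For each $i$, let $\theta^{(i)}$ be a fit that does not use $X_i$. We assume that $\theta_X$ and all the $\theta^{(i)}$ have conditional densities, given $X$, with respect to one $\sigma$-finite measure. This covers fixed fits and posterior draws. Define three laws:

- $J$, the law of $(\theta_X,X)$;
- $J_i'$, the law of $(\theta^{(i)},X)$;
- $J_i$, obtained from $J_i'$ by replacing $X_i$ with a fresh draw from $Q_{\theta^{(i)},i}$.

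The *defect* $r_{X,i}=H(J,J_i)$ measures how far $X_i$ is from a fresh draw from the fitted model. Put $e_X=(n^{-1}\sum_ir_{X,i}^4)^{1/4}$, and define $r_{Y,i}$ and $e_Y$ likewise.

**Theorem 3 (Finite-sample double robustness).** *Under $H_0^{\rm CI}$, Algorithm 1 rejects with probability at most $(\sqrt\alpha+D)^2$, where*
$$D^2=8\sum_ir_{X,i}^2r_{Y,i}^2+8\sum_s\frac1{n_s}\Big(\sum_{i\in s}r_{X,i}^2\Big)\Big(\sum_{i\in s}r_{Y,i}^2\Big)\le16\,n\,e_X^2e_Y^2.$$
*If the test in step 3 is exact, the rejection probability is within $2\sqrt\alpha\,D+D^2$ of $\alpha$.*

The next result relates defects to prediction errors. Let $\rho_{X,i}^2=\mathbb E\,H^2(P_{X,i},Q_{\theta^{(i)},i})$ be the leave-one-out risk.

**Proposition 1 (Bounds on the defect).**

*(a) For a model $Q_i$ trained on independent data, $r_{X,i}=H(P_{X,i},Q_i)$.*

*(b) For any fit as above, $r_{X,i}\le\rho_{X,i}+H(J,J_i')$.*

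*(c) Take any prior for which the posteriors under the working likelihood are defined almost surely. Let $\theta_X$ and $\theta^{(i)}$ be draws from the posteriors given $X$ and $X_{-i}$, and let $M_i$ be the posterior predictive law of $X_i$ given $X_{-i}$. Then*
$$r_{X,i}^2\le\mathbb E\,H^2(P_{X,i},M_i)\le\rho_{X,i}^2.$$

Both results are proved in Appendix B.1. By (a), the test has level $\alpha$ if either fixed model is correct. In (b), the second term measures the instability of the learner. By (c), posterior draws pay no such term, and the guarantee holds at the true distribution, with no averaging over the prior.

**Remark 2 (Gaussian process regression).** Suppose $Y_i\sim N(\eta(Z_i),1)$, and give $\eta$ a Gaussian process prior. Let $\hat\eta_{-i}$ and $v_i$ be the leave-one-out posterior mean and variance at $Z_i$. Bounding $H^2$ by the Kullback–Leibler divergence gives
$$r_{Y,i}^2\le\tfrac12\big\{\mathbb E(\hat\eta_{-i}-\eta(Z_i))^2+v_i\big\}.$$
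The first term is the leave-one-out error of kernel ridge regression.

### 3.2 Rare exposures and marginal permutation

**Corollary 1.** *Let $X_i$ be binary with $\mu_i=\mathbb P(X_i=1)\le m/n$. Run Algorithm 1 with the raw exposure and one stratum.*

*(a) Under MI, the test has level $\alpha$ for every outcome model.*

*(b) Under CI, Theorem 3 holds with $D^2\le32\,m\cdot n^{-1}\sum_ir_{Y,i}^2$.*

*(c) Under CI, suppose that the outcome model is trained on independent data, that $|\log(dP_{Y,i}/dQ_i)|\le\delta_Y$, and that $|\operatorname{logit}\mu_i-\operatorname{logit}\mu_j|\le\delta_X$ for all $i,j$. With $L=\log(1/\alpha)$, the rejection probability is at most*
$$\alpha\exp\big\{12\,\delta_X\delta_Y\max(\sqrt{mL},L)\big\}.$$

The proof is in Appendix B.2. These bounds improve as the exposure becomes rarer. For bounded $m$, consistency of the outcome model at any rate is enough.

**Remark 3 (Keeping the MI guarantee for common exposures).** Let $\hat\mu_i$ be propensities estimated on independent data. Form strata by dividing the range of $\arcsin\sqrt{\hat\mu_i}$ into $K$ equal intervals. The raw exposure then has $r_{X,i}\le H(P_{X,i},\operatorname{Ber}(\hat\mu_i))+1/K$, and the test is still valid under MI.

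### 3.3 A less accurate route: permutation with mean residuals

Fix the law of $(\boldsymbol Y,\boldsymbol Z)$, and let $\boldsymbol X\mid\boldsymbol Y,\boldsymbol Z\sim\operatorname{Ber}(m\,w(\boldsymbol Z)/n)$, where $w\ge0$ is bounded and has mean one. Suppose that $\epsilon=\boldsymbol Y-\mathbb E[\boldsymbol Y\mid\boldsymbol Z]$ has a density and a finite third absolute moment. Let $G_0$ be its law, and $G_1$ its law after weighting by $w(\boldsymbol Z)$. Both are centered. Call their skewnesses $\kappa_0$ and $\kappa_1$.

Consider the right-tailed permuted GCM test of Ai and Niu (2026) with ideal fits. The observed statistic uses the true regressions, and every refit after permutation equals its target $\bar X$.

**Proposition 2 (Leading error with mean residuals).** *Let $z=\Phi^{-1}(1-\alpha)$ and $c_\alpha=(2z^2+1)\Phi'(z)/6$. Let $n\to\infty$ with $m$ fixed. Then every limit point of the Type I error has the following form as $m\to\infty$:*
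$$\alpha+\frac{c_\alpha(\kappa_0-\kappa_1)+o(1)}{\sqrt m}\ \ \text{(permutation)},\qquad\alpha-\frac{c_\alpha\kappa_1+o(1)}{\sqrt m}\ \ \text{(normal cutoff)}.$$

The proof is in Appendix B.3. Permutation reduces the leading error exactly when $|\kappa_0-\kappa_1|<|\kappa_1|$, and removes it only when the two skewnesses agree. Collecting more unexposed units does not help. The bound in Corollary 1(b), in contrast, tends to zero as the outcome law is learned.

## 4 Power and optimality

### 4.1 Oracle power at every sparsity level

Let $S=\sum_i\nu_i\epsilon_i$ be an oracle score, where $\nu_i$ is a function of $X_i$ and $\epsilon_i$ is a function of $Y_i$. Under the alternative indexed by $t>0$, the vector $X$ keeps its null law. Given $X$, the $Y_i$ are independent with laws proportional to $e^{t\nu_i\epsilon_i(y)}P_{Y,i}(dy)$.

Let $\beta_n(t)$ be the largest power of any test whose null rejection probability given $X$ is at most $\alpha$. This bounds the power of every test that knows the laws $P_{Y,i}$ and is valid for all exposure laws.

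In Algorithm 1, use the statistic $T=\sum_if_ig_i$, where $f_i=f_{s(i)}(V_i)$ and $g_i=g_{s(i)}(U_i)$. The functions $f_s$ may depend on $\theta_X$, and the $g_s$ on $\theta_Y$. To handle atoms, take an independent $N\sim N(0,1)$ and a number $\sigma>0$, and put
$$p=\mathbb E_\Pi\,\Phi\Big(\frac{T^\Pi-T}{\sigma}-N\Big),\qquad T^\Pi=\sum_if_ig_{\Pi(i)}.$$
Rejecting when $p\le\alpha$ is an exact permutation test. Define the oracle $p$-value $p^\circ$ in the same way, with $S$ in place of $T$ and with $Y$ redrawn from its true null law in place of permutation.

Let $G_s$ be the average of the laws of $\epsilon_i$ over $i\in s$. Write $W_1,W_2$ for the Wasserstein distances.

**Assumption 1.** Under the null, for a constant $C$:

1. $\mathbb E\nu_i=\mathbb E\epsilon_i=0$, $n\mathbb E\nu_i^2\le C$ and $\mathbb E\epsilon_i^4\le C$.
2. For all values of the fits, $\sqrt nf_s$ and $g_s$ have mean zero and variance at most $C$ under the reference laws. Also, $n\mathbb Ef_i^2\le C$ and $\mathbb Eg_i^2\le C$.
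3. $\sum_i\mathbb E(f_i-\nu_i)^2+n^{-1}\sum_i\{\mathbb E(g_i-\epsilon_i)^2+W_2^2(\mathcal L(\epsilon_i),G_{s(i)})\}\to0$.
4. With $\bar e_X^2=n^{-1}\sum_i(r_{X,i}+\rho_{X,i})^2$ and $\bar e_Y$ defined likewise, $\sqrt n\,\bar e_X\bar e_Y\to0$ and $K(\bar e_X^2+\bar e_Y^2+n^{-1/2})\to0$.

Condition 3 asks for consistency without a rate. There is no Lindeberg condition on the $\nu_i$.

**Theorem 4 (No loss of power).** *Under Assumption 1, if $\sigma=\sigma_n\to0$ slowly enough, then $\mathbb E|p-p^\circ|\to0$ under the null. For every fixed $t>0$ whose alternatives are well defined and contiguous to the null,*
$$\mathbb P_t(p\le\alpha)-\beta_n(t)\to0.$$

The proof is in Appendix C.1. Contiguity holds if the $\epsilon_i$ are uniformly sub-Gaussian. Indeed, the second moment of the likelihood ratio given $X$ is then at most $\exp(C't^2\sum_i\nu_i^2)$, which is tight.

**Remark 4 (Common and rare exposures).** With $\nu_i=(X_i-\mathbb EX_i)/\sqrt n$ and $\epsilon_i=Y_i-\mathbb EY_i$, the score $S$ is the oracle GCM numerator. For a rare binary exposure, suppose that $m=\sum_i\mu_i$ satisfies $1\le m=o(n)$ and $\mu_i\le Cm/n$. Take $\nu_i=(X_i-\mu_i)/\sqrt m$ and $f_s(x)=(x-m/n)/\sqrt m$, with the raw exposure and reference law $\operatorname{Ber}(m/n)$. The exposure requirements in conditions 1–3 then hold without estimating any propensity. For fixed $K$, condition 4 follows from $m\bar e_Y^2\to0$.

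### 4.2 The product rate is necessary

Let $Q_X=\operatorname{Ber}(m/n)$ with $1\le m\le n/2$, and let $Q_Y$ be atomless. For $\delta_X,\delta_Y\in(0,1]$, put $e_X=\delta_X\sqrt{2m/n}$ and $e_Y=\delta_Y$. Let $\mathcal N$ be the set of null laws with $H(P_{X,i},Q_X)\le e_X$ and $H(P_{Y,i},Q_Y)\le e_Y$ for all $i$.

**Proposition 3 (Lower bound).** *There is an alternative $P_*$, with $X_i\sim Q_X$ and $Y_i\sim Q_Y$ for all $i$, such that every test $\varphi$ satisfies $\sup_{P\in\mathcal N}\mathbb E_P\varphi\ge\mathbb E_{P_*}\varphi$. The best test of conditional level $\alpha$ given $X$, under the outcome law $Q_Y$, has power at $P_*$ at least*
$$\alpha+c\min(\alpha,1-\alpha)\min(\sqrt n\,e_Xe_Y,1),$$
*where $c>0$ is an absolute constant.*

Thus any test that retains a fixed fraction of the oracle's excess power has worst-case excess Type I error of the order in Theorem 3. The proof, in Appendix C.2, uses the mixture construction familiar from Robins et al. (2009).

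## 5 Conclusion

Permuting quantile residuals gives a CI test whose calibration depends on the product of two model errors, however few observations are informative. The test has oracle power asymptotically, and its error has optimal order.

The guarantee concerns conditional laws. It therefore complements asymptotic results that require only conditional means and a large effective sample size. Two questions remain. Theorem 3 does not cover deterministic in-sample fits such as ordinary maximum likelihood. Also, Proposition 2 is an iterated limit with known regressions, and an expansion that includes estimated and refitted regressions remains open.

# Supplementary materials

## A Proofs of the permutation inequalities

We use two published inequalities for random transpositions. For a function $\psi$ on $\mathcal G$ and a transposition $\tau=(i\,j)$, write $\tau\psi(\pi)=\psi(\pi\tau)$. Under the uniform law,
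$$\operatorname{Var}\psi\le\frac12\sum\nolimits^{*}\mathbb E(\psi-\tau\psi)^2,\tag{1}$$
and, for $\psi>0$,
$$\mathbb E[\psi\log\psi]-\mathbb E\psi\log\mathbb E\psi\le\sum\nolimits^{*}\mathbb E[(\psi-\tau\psi)(\log\psi-\log\tau\psi)].\tag{2}$$
For one stratum, (1) is the spectral gap of Diaconis and Shahshahani (1981), and (2) follows from the modified logarithmic Sobolev inequality of Gao and Quastel (2003). Both tensorize over strata.

### A.1 Proof of Theorem 1

Integrals are taken against the product of the two invariant measures. The pair $(V^\Pi,U^\Pi)$ has density
$$F(v,u)=\frac1{|\mathcal G|}\sum_\pi p_V(v^\pi)p_U(u^\pi),$$
and $\mathbb E\varphi(V,U)=\int\varphi F$. For a function of $(v,u)$, put $\tau\psi(v,u)=\psi(v^\tau,u)$ and $\bar\psi(v,u)=\mathbb E_\Pi\psi(v^\Pi,u)$.

**Step 1: One transposition.** Define the densities
$$A_\tau=\tfrac12\{p_V(v)p_U(u)+p_V(v^\tau)p_U(u^\tau)\},\qquad B_\tau=\tfrac12\{p_V(v^\tau)p_U(u)+p_V(v)p_U(u^\tau)\}.$$
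Let $\tilde p_V(v)=\{p_V(v)+p_V(v^\tau)\}/2$, and define $\tilde p_U$ likewise. View $a=a_{ij}$ and $b=b_{ij}$ as functions of $v$ and $u$. Then
$$A_\tau=\tilde p_V\tilde p_U(1+ab),\qquad B_\tau=\tilde p_V\tilde p_U(1-ab).$$
For $|x|\le1$, put
$$k(x)=(\sqrt{1+x}-\sqrt{1-x})^2=\frac{2x^2}{1+\sqrt{1-x^2}}.$$
The second expression gives $k(ab)\le b^2k(a)\le k(a)k(b)$. Since $h_\tau^2(V)=\int\tilde p_Vk(a)$, and similarly for $U$,
$$H^2(A_\tau,B_\tau)\le h_\tau^2(V)\,h_\tau^2(U).\tag{3}$$

**Step 2: Symmetrization.** Put $\tau_\pi=\pi^{-1}\tau\pi$, so that $(v^\tau)^\pi=(v^\pi)^{\tau_\pi}$. Pairing the terms $\pi$ and $\tau\pi$ gives
$$F=\frac1{|\mathcal G|}\sum_\pi A_{\tau_\pi}(v^\pi,u^\pi),\qquad\tau F=\frac1{|\mathcal G|}\sum_\pi B_{\tau_\pi}(v^\pi,u^\pi).\tag{4}$$
Conjugation by $\pi$ permutes the transpositions within each stratum. Joint convexity of $H^2$, invariance of the measures and (3) therefore yield
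$$\frac12\sum\nolimits^{*}H^2(F,\tau F)\le\Delta^2.$$

**Step 3: The spectral gap.** Write $\sqrt F=\psi_0+\psi_1$, where $\psi_0=\overline{\sqrt F}$. Apply (1) to $\pi\mapsto\sqrt{F(v^\pi,u)}$ and integrate. This gives $\|\psi_1\|_2\le\Delta$. Also, $\|\psi_0\|_2\le1$.

Since $\psi_0$ is invariant under permutations of $v$, we have $\int\varphi\psi_0^2\le\alpha$. The triangle inequality gives $(\int\varphi F)^{1/2}\le\sqrt\alpha+\Delta$.

If the test is exact, then $\int(\varphi-\alpha)\psi_0^2=0$ and $\int(\varphi-\alpha)^2\psi_0^2\le\alpha$. Expanding $\int(\varphi-\alpha)(\psi_0+\psi_1)^2$ and applying Cauchy–Schwarz gives the two-sided bound. ∎

### A.2 Proof of Theorem 2

We may assume $\mathbb Ee^{4q^2\Gamma}<\infty$.

**Step 1: A gradient bound.** Put $\ell_\tau=\log(A_\tau/B_\tau)$, so that $\Gamma=\sum^{*}\ell_\tau^2(V,U)$. Given $(V^\Pi,U^\Pi)=(v,u)$, the pair $(V,U)$ equals $(v^\pi,u^\pi)$ with weight $w_\pi=p_V(v^\pi)p_U(u^\pi)/(|\mathcal G|F)$.

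The value $\ell_{\tau_\pi}(v^\pi,u^\pi)$ is unchanged when $\pi$ is replaced by $\tau\pi$. Hence (4) gives
$$\tau F/F\ge\sum_\pi w_\pi\exp\{-\ell_{\tau_\pi}(v^\pi,u^\pi)\}.$$
Apply Jensen's inequality twice and sum over $\tau$ to obtain
$$\tilde\Gamma:=\sum\nolimits^{*}(\log F-\log\tau F)_+^2\le\mathbb E[\Gamma\mid V^\Pi=v,U^\Pi=u].\tag{5}$$
In particular, $F$ is positive throughout almost every orbit $\{(v^\pi,u)\}_\pi$ on which it is not identically zero.

**Step 2: Moments on an orbit.** We use a Herbst argument with a random gradient, in the manner of Bobkov and Götze (1999). Fix such an orbit, put $f=F/\bar F$, and let $\Lambda(x)$ be the logarithm of the average of $f^x$ over $\pi$. Then $\Lambda(1)=0$.

Let $\mathbb E_x$ denote expectation under the law proportional to $f^x$, and put $M(y)=\log\mathbb E_1e^{y\tilde\Gamma}$. Apply (2) to $f^x$, using symmetry and $e^c-e^d\le e^c(c-d)$ for $c\ge d$. This gives
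$$x\Lambda'(x)-\Lambda(x)\le2x^2\,\mathbb E_x\tilde\Gamma.$$
The relative entropy of the law at $x$ with respect to the law at $1$ is $(x-1)\Lambda'(x)-\Lambda(x)$. The variational inequality for entropy therefore gives
$$4x^2\,\mathbb E_x\tilde\Gamma\le(x-1)\Lambda'(x)-\Lambda(x)+M(4x^2).$$
Together these imply $(x+1)\Lambda'(x)-\Lambda(x)\le M(4x^2)$.

By convexity, $M(4x^2)\le(x/q)^2M(4q^2)$ for $1\le x\le q$. So the derivative of $\Lambda(x)/(x+1)$ is at most $M(4q^2)/q^2$ on this interval. Integrating gives $\Lambda(q)\le M(4q^2)$.

**Step 3: Conclusion.** Exponentiate, average over orbits, and use (5) with Jensen's inequality. This gives $\int f^q\bar F\le\mathbb Ee^{4q^2\Gamma}$. Since $\int\varphi\bar F\le\alpha$, Hölder's inequality proves the first claim.

For the second claim, take $q=\sqrt{\log(1/\alpha)}/(2\delta)$. If this is below one, the claimed bound exceeds one. ∎

## B Proofs for the conditional independence test

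### B.1 Proofs of Theorem 3 and Proposition 1

**Proof of Theorem 3.** We first bound swap distances by defects, working on the $X$ side. Let $\omega$ be the dominating measure for the fits. For each $\theta$, let $\zeta_\theta$ be the average of the reference laws and of the $n$ laws of the residuals computed at $\theta$ from $X_i\sim P_{X,i}$.

Under $J$ and every $J_i$, the pair $(\theta,V)$ has a density with respect to $\omega(d\theta)\zeta_\theta^{\otimes n}(dv)$. Under $J$, write this density as $w(\theta)p_\theta(v)$, where $p_\theta$ is the conditional density of $V$.

Let $l_i$ be the $\zeta_\theta$-density of the reference law of coordinate $i$. On $L^2(\zeta_\theta^{\otimes n})$, define commuting orthogonal projections
$$E_i\psi(v)=\sqrt{l_i(v_i)}\int\psi(v_{-i},x)\sqrt{l_i(x)}\,\zeta_\theta(dx),$$
and put $\xi_i(\theta)=\|(I-E_i)\sqrt{p_\theta}\|^2$.

Under $J_i$, the residual $V_i$ has the reference law and is independent of $(\theta,V_{-i})$. So, for each $\theta$, the square root of the $J_i$-density lies in the range of $E_i$. The squared distance from $\sqrt{w(\theta)p_\theta}$ to this range is $w(\theta)\xi_i(\theta)$. Integrating over $\theta$ and using data processing gives
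$$\mathbb E\,\xi_i(\theta_X)\le r_{X,i}^2.\tag{6}$$

For $i,j$ in one stratum, $E_iE_j\sqrt{p_\theta}$ is symmetric in $v_i,v_j$. Also, $I-E_iE_j\preceq(I-E_i)+(I-E_j)$. Hence, conditionally on $\theta_X=\theta$,
$$h_{ij}^2(V)\le4\|(I-E_iE_j)\sqrt{p_\theta}\|^2\le4(\xi_i+\xi_j).$$

Let $\xi_i'$ be the corresponding quantities for $Y$. Given both fits, $V$ and $U$ are independent. Theorem 1 applies conditionally, with
$$\Delta^2\le8\sum\nolimits^{*}(\xi_i+\xi_j)(\xi_i'+\xi_j')=8\sum_s\frac1{n_s}\Big\{(n_s-2)\sum_{i\in s}\xi_i\xi_i'+\sum_{i\in s}\xi_i\sum_{i\in s}\xi_i'\Big\}.$$
Independence of the fits and (6) give $\mathbb E\Delta^2\le D^2$, and hence $\mathbb E\Delta\le D$. Averaging the conditional bounds proves both claims about the rejection probability. By Cauchy–Schwarz, each of the two sums in $D^2$ is at most $ne_X^2e_Y^2$. ∎

**Proof of Proposition 1.** For (a), take $\theta^{(i)}=\theta_X$, which is constant. For (b), use $H(J_i,J_i')=\rho_{X,i}$ and the triangle inequality.

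For (c), condition on $X_{-i}$, whose law is the same under $J$ and $J_i$. Bayes' formula gives
$$J=P_{X,i}(dx_i)\,\mathrm{Post}(d\theta\mid x),\qquad J_i=\mathrm{Post}(d\theta\mid x_{-i})\,Q_{\theta,i}(dx_i)=M_i(dx_i)\,\mathrm{Post}(d\theta\mid x).$$
The same kernel appears in both laws, so their squared distance is at most $H^2(P_{X,i},M_i)$. Now average over $X_{-i}$. The last inequality in (c) is convexity of $H^2$. ∎

### B.2 Proof of Corollary 1

For (a), choose the common law of the $X_i$ as the reference law. Then every $r_{X,i}$ is zero.

For (b), choose the point mass at zero. Then $r_{X,i}^2=2(1-\sqrt{1-\mu_i})\le2m/n$. Substitute this in $D^2$.

For (c), let $N_1=\sum_iX_i$. We have $|a_{ij}|\le\tanh(\delta_X/2)\mathbf 1\{X_i\ne X_j\}$. The $U_i$ are independent with densities in $[e^{-\delta_Y},e^{\delta_Y}]$, so $2\operatorname{artanh}|b_{ij}|\le4\delta_Y$. By convexity, $\operatorname{artanh}|ab|\le|a|\operatorname{artanh}|b|$. There are $N_1(n-N_1)$ discordant pairs, so $\Gamma\le4\delta_X^2\delta_Y^2N_1$.

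Choose $q$ so that $y:=16q^2\delta_X^2\delta_Y^2=\min(L/m,1)$. Then
$$\mathbb Ee^{4q^2\Gamma}\le\exp\{m(e^y-1)\}\le e^{2L}.$$
Theorem 2 gives the bound $\alpha e^{3L/q}$, which is the claim. If $q<1$, this bound exceeds one. ∎

### B.3 Proof of Proposition 2

The count $N_1=\sum_iX_i$ converges to a Poisson variable with mean $m$. Condition on $N_1=k\ge2$, and put
$$t_k(x)=\frac{\sum_{j\le k}x_j}{(\sum_{j\le k}x_j^2)^{1/2}}.$$
Let $\bar F_{j,k}$ be the survival function of $t_k$ under $G_j^{\otimes k}$, for $j=0,1$. It is continuous because $G_j$ has a density.

The residuals of the exposed units are i.i.d. $G_1$. The other residuals are i.i.d. from a law tending to $G_0$ in total variation. The centerings $\mu_i$ and $\bar X$ are $O(1/n)$, and $\mathbb E[\epsilon_i\mid X,Z]=0$. The centerings therefore change the sum of the scores, and the sum of their squares, by $o_{\mathbb P}(1)$. So the observed statistic has limiting survival function $\bar F_{1,k}$.

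Two independent permutations select disjoint sets of unexposed units with probability tending to one. The two permuted statistics thus converge to independent variables with survival function $\bar F_{0,k}$. It follows that the permutation survival function converges uniformly, in probability, to $\bar F_{0,k}$.

Let $q_k=\inf\{x:\bar F_{0,k}(x)\le\alpha\}$. Because $G_1\ll G_0$, the limiting $p$-value has no atoms. The conditional rejection probability therefore tends to $\bar F_{1,k}(q_k)$. With the normal cutoff, it tends to $\bar F_{1,k}(z)$.

Hall (1987) gives the one-term Edgeworth expansion of Student's statistic for centered nonsingular laws with a finite third moment. Since $t_k$ is a monotone function of that statistic, differing from it by $O(1/k)$ on compact sets,
$$\bar F_{j,k}(x)=1-\Phi(x)-\frac{\kappa_j(2x^2+1)\Phi'(x)}{6\sqrt k}+o(k^{-1/2})$$
locally uniformly in $x$. Thus $q_k\to z$, and subtracting the two expansions gives
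$$\bar F_{1,k}(q_k)-\alpha=\{c_\alpha(\kappa_0-\kappa_1)+o(1)\}k^{-1/2}.$$
Now average this expansion, and that of $\bar F_{1,k}(z)$, over the Poisson law. Counts below two contribute $O(me^{-m})$, and $\mathbb E[N_1^{-1/2};N_1\ge2]\sim m^{-1/2}$. ∎

## C Proofs for power and optimality

### C.1 Proof of Theorem 4

We start with a leave-one-out estimate of the kind used in Stein's method.

**Lemma 1.** *Let $w_i$ be square integrable. Suppose that the $\sigma$-field $\mathcal C_i$ makes every $w_j$ with $j\ne i$ measurable. Then*
$$\mathbb E\Big|\sum_iw_i\Big|\le\sum_i\mathbb E\big|\mathbb E[w_i\mid\mathcal C_i]\big|+\Big(\sum_i\mathbb Ew_i^2\Big)^{1/2}.$$

*Proof.* Let $W=\sum_iw_i$, and let $\psi(x)$ be $x/c$ clipped to $[-1,1]$. Then $|W|\le W\psi(W)+c/4$. In the $i$th term of $\mathbb E[W\psi(W)]$, replace $\psi(W)$ by the $\mathcal C_i$-measurable variable $\psi(W-w_i)$. This costs at most $\mathbb Ew_i^2/c$. Optimize over $c>0$. ∎

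Until Step 5 we work under the null. The symbol $\lesssim$ hides constants depending only on $C$.

**Step 1: Conditional means.** Let $\mathcal A_i=\sigma(\theta_X,(X_j,V_j)_{j\ne i})$, and define $\mathcal B_i$ likewise for $Y$. Extend $J,J_i,J_i'$ to include $V$, using the same residual kernel. For any laws $P,Q$, Cauchy–Schwarz gives
$$|\mathbb E_P\psi-\mathbb E_Q\psi|\le H(P,Q)(2\mathbb E_P\psi^2+2\mathbb E_Q\psi^2)^{1/2}.$$
The conditional mean of $f_i$ given $\mathcal A_i$ vanishes under $J_i$, and that of $\nu_i$ vanishes under $J_i'$. Apply the last inequality to each variable times an arbitrary $\mathcal A_i$-measurable sign. With $x_i=r_{X,i}+\rho_{X,i}$ and $y_i=r_{Y,i}+\rho_{Y,i}$, this gives
$$\mathbb E|\mathbb E[f_i\mid\mathcal A_i]|+\mathbb E|\mathbb E[\nu_i\mid\mathcal A_i]|\lesssim\frac{x_i}{\sqrt n},\qquad\mathbb E|\mathbb E[g_i\mid\mathcal B_i]|+\mathbb E|\mathbb E[\epsilon_i\mid\mathcal B_i]|\lesssim y_i.\tag{7}$$

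**Step 2: The observed statistic.** Apply Lemma 1 with $w_i=f_ig_i-\nu_i\epsilon_i$ and $\mathcal C_i=\mathcal A_i\vee\mathcal B_i$. The two sides are independent, so conditional means of products factorize. By (7), the first term in the lemma is
$$\lesssim n^{-1/2}\sum_ix_iy_i\le\sqrt n\,\bar e_X\bar e_Y.$$
Writing $w_i=(f_i-\nu_i)g_i+\nu_i(g_i-\epsilon_i)$ shows that $\sum_i\mathbb Ew_i^2\to0$. Hence $\mathbb E|T-S|\to0$.

**Step 3: A coupling.** We match order statistics, as in Hájek (1961). Draw independent $\epsilon_i^*\sim G_{s(i)}$, independently of the data. Within each stratum, rearrange them into a vector $g^*$ with the same ordering as $g$. We claim that
$$n^{-1}\mathbb E\|g-g^*\|^2\to0.\tag{8}$$

The left side is the average, with weights $n_s/n$, of the expected squared $W_2$ distances between the empirical laws of $g$ and $\epsilon^*$ in each stratum. Couple each $\epsilon_i$ optimally with $\epsilon_i^\circ\sim G_{s(i)}$, independently over $i$. Condition 3 lets us replace $g$ by $\epsilon$, and then by $\epsilon^\circ$.

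The empirical laws of $\epsilon^\circ$ and $\epsilon^*$ are both within expected squared distance $\lesssim n_s^{-1/3}$ of $G_s$. This is Theorem 1 of Fournier and Guillin (2015), in dimension one with bounded third moments. Since $\sum_s(n_s/n)n_s^{-1/3}\le(K/n)^{1/3}\to0$, (8) follows.

**Step 4: The permutation distribution.** Given the data, $(g^*)^\Pi$ has the law of $\epsilon^*$. Consider
$$R=T^\Pi-\sum_i\nu_ig^*_{\Pi(i)}=\sum_i(f_i-\nu_i)g_{\Pi(i)}+\sum_i\nu_i(g-g^*)_{\Pi(i)}.$$
The variance formula for linear permutation statistics gives
$$\operatorname{Var}_\Pi\Big(\sum_ic_id_{\Pi(i)}\Big)\le\sum_s\frac2{n_s}\sum_{i\in s}c_i^2\sum_{i\in s}d_i^2.$$
By independence of the two sides, condition 3 and (8),
$$\mathbb E\operatorname{Var}_\Pi R\lesssim\sum_i\mathbb E(f_i-\nu_i)^2+n^{-1}\mathbb E\|g-g^*\|^2\to0.$$

The permutation mean is
$$\mathbb E_\Pi R=\sum_s\frac1{n_s}\Big(\sum_{i\in s}f_i\sum_{i\in s}g_i-\sum_{i\in s}\nu_i\sum_{i\in s}\epsilon_i^*\Big).$$
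Lemma 1 and (7) give
$$\mathbb E\Big|\sum_{i\in s}f_i\Big|\lesssim n^{-1/2}\Big(\sum_{i\in s}x_i+\sqrt{n_s}\Big),\qquad\mathbb E\Big|\sum_{i\in s}g_i\Big|\lesssim\sum_{i\in s}y_i+\sqrt{n_s}.$$
The sums of $\nu_i$ and $\epsilon_i^*$ satisfy the same bounds. By independence, Cauchy–Schwarz and condition 4,
$$\mathbb E|\mathbb E_\Pi R|\lesssim\sqrt n\,\bar e_X\bar e_Y+\sqrt K(\bar e_X+\bar e_Y)+K/\sqrt n\to0.$$
Thus $\mathbb E|R|\to0$.

Finally, couple each $\epsilon_i^*$ optimally with a fresh copy $\epsilon_i'$ of $\epsilon_i$. The differences are independent and centered, so conditions 1 and 3 give $\mathbb E\{\sum_i\nu_i(\epsilon_i^*-\epsilon_i')\}^2\to0$. Therefore the expected $W_1$ distance between the permutation law and the oracle resampling law tends to zero.

**Step 5: Power.** Let $\eta_n\to0$ be the sum of this expected distance and $\mathbb E|T-S|$. Since $\Phi$ is 1-Lipschitz, $\mathbb E|p-p^\circ|\le\eta_n/\sigma_n$. Take any $\sigma_n\to0$ with $\eta_n/\sigma_n\to0$. Under the null, $p^\circ$ is uniform given $X$. The two decisions therefore agree with probability tending to one, both under the null and under contiguous alternatives.

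It remains to bound the cost of smoothing. Modify the alternative by giving $N$ mean $t\sigma_n$. The likelihood ratio given $X$ is then increasing in $S+\sigma_nN$. By the Neyman–Pearson lemma, the test $\{p^\circ\le\alpha\}$ is conditionally most powerful. Its power is at least $\beta_n(t)$, since competing tests may ignore $N$.

Returning the mean of $N$ to zero changes any probability by at most $t\sigma_n$. Hence
$$\beta_n(t)-t\sigma_n\le\mathbb P_t(p^\circ\le\alpha)\le\beta_n(t).\qquad∎$$

### C.2 Proof of Proposition 3

Put $\mu=m/n$, and choose $g$ with values $\pm1$ and mean zero under $Q_Y$. For signs $\eta_i$, consider the null law
$$P_{X,i}=\operatorname{Ber}\{\mu(1+\eta_i\delta_X)\},\qquad P_{Y,i}=(1+\eta_i\delta_Yg)\,Q_Y.$$
It belongs to $\mathcal N$, because $H^2\le\chi^2$. Averaging over independent uniform signs gives a law $P_*$ under which the pairs are i.i.d. with density
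$$1+\delta_X\delta_Y\,g(y)\,\frac{x-\mu}{1-\mu}$$
with respect to $Q_X\otimes Q_Y$. Its marginals are $Q_X$ and $Q_Y$. Since $P_*$ is a mixture of members of $\mathcal N$, the first claim follows.

Suppose there are $k$ exposed units. Their values $g(Y_i)$ are independent signs, with mean zero under $Q_Y$ and mean $\delta_X\delta_Y$ under $P_*$. By the standard bound for binomial laws, the total variation distance between the two laws of these signs is at least $c\min(\sqrt k\,\delta_X\delta_Y,1)$.

The power of the best test minus its level is a nonnegative concave function of the level, and its maximum is this distance. Its value at $\alpha$ is therefore at least $\min(\alpha,1-\alpha)$ times the distance. Finally, the Paley–Zygmund inequality gives $\mathbb P(\sum_iX_i\ge m/2)\ge1/8$, and $\sqrt n\,e_Xe_Y=\sqrt{2m}\,\delta_X\delta_Y$. Averaging over $X$ completes the proof. ∎
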